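\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\fslash}{F\!\!\!\!/\,}
\newcommand{\qslash}{q\!\!\!/}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Real}{\mathrm{Re}\,}

\begin{document}

\title{Scattering of arbitrarily many closed strings by $p$-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The amplitude for any number $n$ of massless closed strings (R-R, NS-NS or
fermionic) to scatter off a Dirichlet $p$-brane is found on the disk, exactly
in $\alpha'$. It is a sum of $2^{n-2}[(n-2)!]^2$ open string amplitudes with
$2n$ legs, each multiplied by an explicit product of $n-2$ sines. These
amplitudes all belong to one standard basis, so no monodromy relations are left
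to solve. Closed expressions of this kind were previously known for $n\leq 3$.
The formula allows a constant world-volume flux, and we derive a companion
formula for orientifold planes. At low energy the amplitude is linear in
Yang-Mills tree amplitudes, with polynomial coefficients. For every $n$, its
massless pole in the total momentum transfer reproduces scattering in the
linearized field of the extremal black $p$-brane.
\end{abstract}

\section{Introduction}
\label{Intro}

D-branes carry R-R charge \cite{polchinski}, and from far away they look like
the extremal black $p$-branes of supergravity \cite{hs}. Scattering experiments
make this relation quantitative, and they also show what happens at distances
where supergravity fails. The first such experiments used two NS-NS states
\cite{kt}. Gubser, Hashimoto, Klebanov and Maldacena \cite{ghkm} then obtained
the disk amplitude for two R-R bosons. It is a ratio of gamma functions
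multiplying traces of gamma matrices, and its pole at zero momentum transfer
agrees with gravitational lensing by the black $p$-brane. Garousi and Myers
\cite{gm} showed that the massless two-point functions are open string
four-point functions in disguise (see \cite{hk} for a review).

Two-point functions test only the part of the effective action that is
quadratic in the probes. Its nonlinear part requires more closed strings, and
here progress has been slow. It has been understood since
\cite{cdm,stieberger} that $n$ closed strings on the disk can be traded for
$2n$ open strings, much as in the Kawai-Lewellen-Tye (KLT) relations on the
sphere \cite{klt}. However, the contour rotation produces a large number of
orderings with different phases, and these must then be reduced to a basis by
the monodromy relations \cite{stieberger,bdv}. The reduction is known for one
closed string and any number of open strings \cite{st}.

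For closed strings alone, the closest earlier result is that of Bischof, Haack
and Stieberger \cite{bhs}. They found that the three-point function collapses
from 15 integration regions to only two open string amplitudes. They also
described the general shape of the $n$-point function, as a sum of some number
$L_n$ of open string amplitudes, with $L_2=1$ and $L_3=2$. Bischof and
Stieberger \cite{bs} obtained a two-term formula for three strings scattering
off an orientifold plane. Very recently Compagnin and Schachner \cite{cs},
noting that the four-point coefficients were not available in the literature,
reduced 420 regions to a basis of 120 orderings and extracted the terms through
relative order $\alpha'^2$.

In this paper we solve the problem for all $n$. The answer is equation
(\ref{Main}). It contains
\[
L_n=2^{n-2}\,[(n-2)!]^2=1,\ 2,\ 16,\ 288,\ \ldots
\]
terms, which are generated, together with their coefficients, by a simple
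insertion rule. The formula is exact in $\alpha'$ and is the same for all
massless states, so it gives in particular the amplitude for any number of R-R
bosons of any rank. Equation (\ref{MainO}) is the corresponding result for an
orientifold plane.

The simplification comes from the choice of contour. We put one string at the
center of the disk and rotate the polar angles of the others to real time, at
fixed radii. Each sine then arises as a commutator, and causality removes most
of the orderings. The idea is borrowed from thermal field theory, where
correlators integrated over imaginary time are related to retarded nested
commutators \cite{evans,bn}. To dispose of divergences we use twisted
cohomology, which has been applied to the KLT relations in \cite{mizera,bd} and
to three-point disk integrals in \cite{velni}.

Section~\ref{Review} recalls the doubling trick and the facts about open
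string integrals that we need. The disk formula is derived in
section~\ref{Disk}, and its orientifold counterpart in section~\ref{Cross}.
In section~\ref{Black} we take the low-energy limit and compare with the black
$p$-brane. Section~\ref{Discuss} contains some concluding remarks.

\section{Review of closed string scattering off D-branes}
\label{Review}

We set $\alpha'=2$ and use the mostly plus metric. The boundary conditions
identify right-moving fields with left-moving ones through a Lorentz matrix $D$
and its spinor representative $M$. For a static $p$-brane without flux, $D$ is
$+1$ along the brane and $-1$ across it, and $M\propto\gamma^0\cdots\gamma^p$.
A constant flux makes $D$ a more general Lorentz matrix \cite{garousiflux}.

Closed string number $j$, with momentum $k_j$, is thereby replaced by two open
string states $j$ and $\bar j$, with momenta $k_j$ and $k_{\bar j}=Dk_j$. An
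NS-NS state with polarization $\varepsilon\otimes\tilde\varepsilon$ becomes two
gluons with polarizations $\varepsilon$ and $D\tilde\varepsilon$. An R-R state
becomes two gauginos, whose wave functions form the chiral bispinor
$\fslash M$. A fermion becomes one gluon and one gaugino. We take spinor wave
functions to be anticommuting, so that reordering the states produces no signs.

Let $a,b$ run over all $2n$ labels, and put $s_{ab}=k_a\cdot k_b$. Momentum
conservation reads $\sum_a k_a=0$, and so
\begin{equation}
\sum_{b\neq a}s_{ab}=0\ ,\qquad s_{\bar j\bar l}=s_{jl}\ .
\label{Cons}
\end{equation}
From now on the indices $j,l$ run from $2$ to $n$ unless stated otherwise. The
solutions of (\ref{Cons}) are parametrized by the $s_{1j}$ together with the
$s_{jl}$ ($j<l$) and $s_{j\bar l}$. We call the last two sets the {\it pair
exponents}. Without flux there is the further relation
$s_{j\bar l}=s_{l\bar j}$.

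Our only input from conformal field theory is the doubling trick
\cite{gm,stieberger}, which is written out for any $n$ and all massless states
in section~2 of \cite{bhs}. It says that the closed string correlator on the
unit disk is the chiral correlator of the $2n$ open string states, evaluated at
the points $z_j$ and $z_{\bar j}=1/z_j^*$. This correlator is a Koba-Nielsen
factor times a rational function ${\cal C}$, which has weight one in each point
and has poles only at coincident points. Fix $z_1=0$ and $z_{\bar1}=\infty$,
and define
\begin{equation}
R=\prod_{j=2}^n z_jz_{\bar j}\ \lim_{z_{\bar1}\to\infty}z_{\bar1}^2\,{\cal C}\ .
\end{equation}
Then $R$ is a finite linear combination of scale invariant {\it monomials}, by
which we mean products of integer powers of the $z_a$ and the $z_a-z_b$. The
polarizations enter only through the coefficients. We may therefore work with
one monomial at a time, and treat the exponents as independent complex
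variables.

The ordered open string amplitudes are
\begin{equation}
A(\pi)=\int_\pi\ \prod_{a\neq1,\bar1,n}\frac{\rd z_a}{z_a}
\prod_{a<b;\ a,b\neq\bar1}|z_a-z_b|^{s_{ab}}\ R\ ,\qquad z_n=1\ ,
\label{Open}
\end{equation}
where the points are real and have the cyclic order $\pi$. The $(2n-3)!$
orderings $(1,\sigma,\bar n,\bar1)$ form a standard basis. For the superstring
they are known in terms of the tree amplitudes of ten-dimensional super
Yang-Mills theory \cite{mss}:
\begin{equation}
A(1,\sigma,\bar n,\bar1)=\sum_{\rho\in S_{2n-3}}U_\sigma{}^\rho\,
A_\YM(1,\rho,\bar n,\bar1)\ ,
\label{MSS}
\end{equation}
\begin{equation}
U_\sigma{}^\rho=\int_\sigma\rd^{2n-3}z\prod_{a<b;\ a,b\neq\bar1}|z_a-z_b|^{s_{ab}}
\prod_{i=1}^{2n-3}\ \sum_{m=0}^{i-1}
\frac{s_{\rho_m\rho_i}}{z_{\rho_i}-z_{\rho_m}}\ .
\label{Umatrix}
\end{equation}
Here $\rho_0=1$, and the points lie in the order $\sigma$ between $z_1=0$ and
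$z_{\bar n}=1$. The matrix $U$ has an expansion
$U=1+\zeta(2)U_2+\zeta(3)U_3+\ldots$, where $U_2$ and $U_3$ are homogeneous
polynomials in the $s_{ab}$ of degrees 2 and 3 \cite{ss}.

For a set $I$ of labels with $2\leq|I|\leq2n-2$, let
$s_I=\sum_{a<b\in I}s_{ab}$. Let $\mu=\bigwedge_{a\neq1,\bar1,n}\rd z_a/z_a$,
and let
\[
\nabla\xi=\rd\xi+\sum_{a<b;\ a,b\neq\bar1}s_{ab}\,\rd\log(z_a-z_b)\wedge\xi\ ,
\]
where $\xi$ is a rational form with poles only at coincident points. We will
use two known facts. They require only the first of the conditions
(\ref{Cons}).

\begin{itemize}
\item[(A)] For each monomial, (\ref{Open}) is a meromorphic function of the
exponents, with poles only where some $s_I$ is an integer. It is given by the
integral wherever that converges absolutely, and it vanishes on total
derivatives $R\mu=\nabla\xi$. This is the usual analytic continuation of
Koba-Nielsen integrals; see for example \cite{bd}.

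\item[(B)] If no $s_I$ is an integer, every top form with poles only at
coincident points is a linear combination of logarithmic forms, up to a total
derivative \cite{esv}. Hence there is a finite list of monomials $R_i$,
independent of the exponents, such that every $R$ can be written as
$R\mu=\sum_ic_iR_i\mu+\nabla\xi$.
\end{itemize}

The brane kinematics is special, so we must check that it does not force any
$s_I$ to vanish. It is enough to do this without flux. Suppose that $I$ contains
both members of the pairs $(j,\bar j)$ with $j\in J$ and exactly one member of
those with $j\in J'$, where now $J,J'\subset\{1,\ldots,n\}$. Then
\begin{equation}
2s_I=\Big(2\sum_{j\in J}k_{j\parallel}+\sum_{j\in J'}k_{j\parallel}\Big)^2
+\Big(\sum_{j\in J'}\pm k_{j\perp}\Big)^2\ .
\label{sI}
\end{equation}
If $|J'|\geq2$, this depends on the angles between the transverse momenta. If
$|J'|\leq1$, the mass shell condition reduces it to $4P_J\cdot P_{J\cup J'}$,
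where $P_J=\sum_{j\in J}k_{j\parallel}$. The bounds on $|I|$ ensure that $J$ is
not empty and that $J\cup J'$ is not the whole set, so this is generically
nonzero as well. Thus each $s_I$ is a nonzero linear function of the
independent exponents, with rational coefficients. For $0\leq p\leq7$ the same
argument shows that no $s_I$ vanishes identically on physical ten-dimensional
momenta.

\section{Multiple scattering in string theory}
\label{Disk}

We introduce coordinates that cover both the disk and the real line,
\begin{equation}
z_j=r_j\e^{x_j}\ ,\qquad \zeta_j\equiv\frac1{z_{\bar j}}=r_j\e^{-x_j}\ ,\qquad
x_j=t_j+\ri\theta_j\ ,\qquad x_n=0\ ,
\label{Coords}
\end{equation}
with $0<r_j<1$. The last condition in (\ref{Coords}) fixes the residual
scaling. The closed string configurations are those with $t_j=0$. The
Koba-Nielsen factor of the disk is
\begin{equation}
\KN=\prod_jr_j^{2s_{1j}}\prod_{j<l}B_{jl}^{\,s_{jl}}\prod_{j,l}C_{jl}^{\,s_{j\bar l}}\ ,
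\label{KN}
\end{equation}
where all powers have their principal values and
\begin{align}
B_{jl}&=(z_j-z_l)(\zeta_j-\zeta_l)=r_j^2+r_l^2-2r_jr_l\cosh(x_j-x_l)\ ,\nonumber\\
C_{jl}&=1-z_j\zeta_l=1-r_jr_l\,\e^{x_j-x_l}\ .
\end{align}
The amplitude we want is
\begin{equation}
F_n=\int_0^1\prod_{j=2}^n\frac{2\,\rd r_j}{r_j}\int_0^{2\pi}\prod_{j=2}^{n-1}\rd\theta_j\
\KN\,R\ \Big|_{t=0}\ .
\label{DiskAmp}
\end{equation}
We have omitted the momentum conserving delta function and an overall constant,
proportional to the tension and to the $n$th power of the closed string
coupling. The integral converges when the independent exponents have large
enough real parts, and is defined elsewhere by analytic continuation.

For real $x_j$, let $\KN_+$ denote (\ref{KN}) with $B_{jl}$ and $C_{jl}$
replaced by their absolute values. Substitute $\zeta_j=1/z_{\bar j}$. The total
power of $z_{\bar j}$ that comes out is
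$-s_{1j}-\sum_{l\neq j}s_{jl}-\sum_ls_{l\bar j}$, which equals $s_{1\bar j}$ by
(\ref{Cons}). Hence $\KN_+$ is exactly the Koba-Nielsen factor in (\ref{Open}).
The measures also agree:
\begin{equation}
\prod_{j=2}^n\frac{2\,\rd r_j}{r_j}\prod_{j=2}^{n-1}\rd t_j
=\prod_{a\neq1,\bar1,n}\big|\rd\log(z_a/z_n)\big|\ .
\label{Measure}
\end{equation}
Our task is to turn the $\theta$ integrals into $t$ integrals. We first do so
for a class of well behaved integrands, and later show that this class is
sufficient.

\paragraph{Damped integrands.}
Fix distinct radii $r_j$. The quantities $B_{jl}$ and $C_{jl}$ can be zero or
negative only if $x_j-x_l$ is real modulo $2\pi\ri$, and they are never zero or
negative when $t_j=t_l$. So $f=\KN\,R$ is periodic in each $\theta_j$ and
holomorphic away from the cuts at $\theta_j=\theta_l$. We call $f$ {\it damped}
if it is continuously differentiable up to these cuts from either side, and if
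for some $\epsilon>0$
\begin{equation}
|f|\leq{\rm const}\cdot\prod_jr_j^{\epsilon}\,\e^{-\epsilon|t_j|}
\qquad\hbox{whenever all } t_j\leq0\ .
\label{Damped}
\end{equation}

Damped integrands are easy to produce. The identities
\begin{equation}
\frac1{z_j-z_l}=\frac{\zeta_j-\zeta_l}{B_{jl}}\ ,\qquad
\frac1{z_{\bar j}-z_{\bar l}}=\frac{\zeta_j\zeta_l(z_l-z_j)}{B_{jl}}\ ,\qquad
\frac1{z_{\bar l}-z_j}=\frac{\zeta_l}{C_{jl}}
\end{equation}
show that $f$ is a Laurent polynomial in the $z_j$ and $\zeta_j$ times
(\ref{KN}), with the pair exponents lowered by fixed integers. If the lowered
exponents have real parts greater than one, $f$ has the required
differentiability. Moreover $|B_{jl}|$ and $|C_{jl}|$ are at most
$4\e^{|t_j|+|t_l|}$, so that
\begin{equation}
|f|\leq{\rm const}\cdot\prod_jr_j^{2\Real s_{1j}-c}\,\e^{c|t_j|}\ .
\label{Bound}
\end{equation}
The number $c$ depends on $R$ and on the pair exponents, but not on the
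$s_{1j}$. Now introduce the monomial
\begin{equation}
E=\prod_{j=2}^{n-1}\frac{z_jz_{\bar j}}{z_nz_{\bar n}}=\exp\Big(2\sum_jx_j\Big)\ .
\end{equation}
By (\ref{Bound}), $\KN\,E^LR$ is damped once $2\Real s_{1j}>c$ and the integer
$L$ satisfies $2L>c$. Note that $|E|=1$ on the contour of (\ref{DiskAmp}).

\paragraph{Shifting the contour.}
Let $f$ be damped. We will move the variables $x_l$ to the real axis one at a
time. At an intermediate stage the $x_l$ with $l$ in some set $\Lambda$ are
still free, and have a common real part $t$. The others are frozen at real
values $t_j\geq t$. In those factors of $\KN$ that involve only frozen
variables we replace $B$ and $C$ by their absolute values. Define
\begin{equation}
J_\Lambda(t)=\int_0^{2\pi}\prod_{l\in\Lambda}\rd\theta_l\ f\,\Big|_{x_l=t+\ri\theta_l}\ .
\end{equation}
The angular integral in (\ref{DiskAmp}) is $J_\Lambda(0)$ with
$\Lambda=\{2,\ldots,n-1\}$ and only $x_n=0$ frozen.

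Two free variables have equal real parts, so there is no cut between them.
Hence $f$ is holomorphic in the free variables for $0<\theta_l<2\pi$, and
$\partial_tf=-\ri\sum_{l\in\Lambda}\partial_{\theta_l}f$. The derivative of
$J_\Lambda$ is then a sum of boundary terms,
\begin{equation}
\frac{\rd J_\Lambda}{\rd t}=-\ri\sum_{l\in\Lambda}\int\prod_{m\in\Lambda,\,m\neq l}\rd\theta_m\,
\Big(f\big|_{\theta_l=2\pi^-}-f\big|_{\theta_l=0^+}\Big)\ .
\label{Boundary}
\end{equation}

Only the factors that connect $l$ to a frozen $j$ differ on the two sides of
the cut. Put $x_l-x_j=-T+\ri\delta$, with $T>0$ and $\delta$ small. Then
\begin{equation}
{\rm Im}\,B_{jl}=2r_jr_l\sinh T\,\sin\delta\ ,\qquad
{\rm Im}\,C_{jl}=r_jr_l\,\e^{T}\sin\delta\ ,
\label{Phases}
\end{equation}
while $C_{lj}$ has positive real part. So a negative $B_{jl}$ or $C_{jl}$ has
argument $+\pi$ at $\theta_l=0^+$ and $-\pi$ at $\theta_l=2\pi^-$. The two
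boundary values of $f$ carry the phases $\e^{\pm\ri\pi\Phi_l}$, where
\begin{equation}
\Phi_l=\sum_{j\ {\rm frozen}}\Big(s_{jl}\,\Theta(-B_{jl})+s_{j\bar l}\,\Theta(-C_{jl})\Big)
\label{PhiFirst}
\end{equation}
and $\Theta$ is the step function. By (\ref{Damped}), $J_\Lambda(t)$ tends to
zero as $t\to-\infty$. Integrating (\ref{Boundary}) we find
\begin{equation}
J_\Lambda(t)=\sum_{l\in\Lambda}\int_{-\infty}^t\rd t_l\,(-2\sin\pi\Phi_l)\,
J_{\Lambda\setminus l}(t_l)\ ,
\end{equation}
where on the right $x_l$ is frozen at $t_l$.

We iterate until $\Lambda$ is empty. The $(n-2)!$ orders of freezing correspond
to the orderings of the $t_l$, and together they fill the negative orthant.
Therefore
\begin{equation}
\int_0^{2\pi}\prod_{l=2}^{n-1}\rd\theta_l\ \KN\,R
=\int_{-\infty}^0\prod_{l=2}^{n-1}\rd t_l\ \KN_+\,R\ \prod_{l=2}^{n-1}(-2\sin\pi\Phi_l)\ ,
\label{Retarded}
\end{equation}
and the sum in (\ref{PhiFirst}) now runs over the $j$ with $t_j>t_l$. By
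(\ref{Damped}), both sides may be integrated over the radii, and all the
integrals converge absolutely.

\paragraph{The orderings.}
On the right side of (\ref{Retarded}) the points are real and satisfy
$0<z_j<z_{\bar j}$ and $z_jz_{\bar j}=\e^{2t_j}$. Let us write $l\prec j$ if
both $z_l<z_j$ and $z_{\bar l}<z_{\bar j}$. This relation is transitive, and it
implies $t_l<t_j$.

The factor $B_{jl}$ is negative when $z_j-z_l$ and $z_{\bar j}-z_{\bar l}$ have
the same sign. Given $t_j>t_l$, this means $l\prec j$. The factor $C_{jl}$ is
negative when $z_{\bar l}<z_j$, and this too implies $l\prec j$. Hence
\begin{equation}
\Phi_l=\sum_{j:\ l\prec j}\Big(s_{jl}+s_{j\bar l}\,\Theta(z_j-z_{\bar l})\Big)\ ,
\label{Phi}
\end{equation}
which depends only on the order of the points along the line.

The restriction $t_l<0$ does not have this property, but it turns out to be
redundant. Suppose that some $l\neq n$ fails to satisfy $l\prec n$, and among
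all such $l$ take the one with the largest $t_l$. If $l\prec j$ for some $j$,
then $j\neq n$ and $t_j>t_l$. It follows that $j\prec n$, and so $l\prec n$,
which is a contradiction. Thus the sum (\ref{Phi}) is empty for this $l$, and
the product of sines vanishes. Conversely, if $l\prec n$ for every $l\neq n$,
then all $t_l<0$ automatically.

The integration region therefore consists of complete open string orderings
$(1,w,\bar1)$. Here $w$ belongs to the set $W_n$ of those arrangements of
$2,\ldots,n,\bar2,\ldots,\bar n$ in which
\begin{itemize}
\item each $j$ stands to the left of $\bar j$;
\item $n$ is the last unbarred label, and $\bar n$ is the last label of all.
\end{itemize}
Using (\ref{Measure}), we have shown for damped integrands that
\begin{equation}
\boxed{\ F_n=\sum_{w\in W_n}\ \prod_{l=2}^{n-1}\big(-2\sin\pi\Phi_l(w)\big)\ A(1,w,\bar1)\ }
\label{Main}
\end{equation}
with $\Phi_l(w)$ given by (\ref{Phi}).

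\paragraph{General integrands.}
A physical integrand need not be damped for any values of the exponents, so one
more argument is required. Let $R$ be any monomial, and let $R_i$ be the list
in (B). Let $\cal D$ be the domain where all the independent exponents have
real part greater than $N$. We take $N$ so large that, for $R$ and for each
$R_i$, the integral (\ref{DiskAmp}) converges in $\cal D$ and the estimate
(\ref{Bound}) applies. Since $|E|=1$ on the contour, the integrals
$F_n[E^LR_i]$ are also holomorphic in $\cal D$, whatever the value of $L$.

Restrict the pair exponents to a small ball, and then take $\Real s_{1j}$ and
$L$ large. This gives an open set ${\cal D}'\subset{\cal D}$ in which all the
$\KN\,E^LR_i$ are damped. Pick a point $s^*\in{\cal D}'$ whose coordinates are
algebraically independent over $\mathbb Q$. Each $s_I$ is a nonzero rational
linear form, so none of them is an integer at $s^*$. Multiplication by $E^L$
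shifts the $s_I$ by integers. We may thus apply (B) to $E^{-L}R$ at the shifted
exponents, and multiply the result by $E^L$. This gives
\begin{equation}
R\,\mu=\sum_ic_i\,E^LR_i\,\mu+\nabla\xi\ .
\label{Reduce}
\end{equation}

Expand $\xi$ in finitely many monomials. Then (\ref{Reduce}) is a finite linear
system for the $c_i$ and the coefficients of $\xi$, defined over the field
${\mathbb Q}(s^*)$. Since it has a complex solution, it has one in this field.
By algebraic independence, (\ref{Reduce}) then holds identically in the
exponents, with $c_i$ and $\xi$ rational functions of them that are regular
at $s^*$.

We now integrate (\ref{Reduce}) over the contour of (\ref{DiskAmp}). When the
exponents are large enough, $\KN\,\xi$ is continuously differentiable and
vanishes at the boundary, so the last term drops out by Stokes' theorem. Hence
\[
F_n[R]=\sum_ic_i\,F_n[E^LR_i]
\]
in an open subset of $\cal D$. Both sides are meromorphic in $\cal D$, so this
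relation holds at $s^*$. By (A), each ordered integral satisfies the same
relation, with the same $c_i$. Equation (\ref{Main}) holds at $s^*$ for each
$E^LR_i$, and it therefore holds at $s^*$ for $R$. The points $s^*$ are dense in
${\cal D}'$, so it holds identically.

\medskip

We have now established our central result: {\it for every $n\geq2$, for all
massless closed string states, and with or without constant flux, the disk
amplitude is given by (\ref{Main}).} It is an identity between meromorphic
functions, and may be evaluated at any momenta for which its terms are finite.
Together with (\ref{MSS}) it gives the amplitude explicitly in terms of
Yang-Mills trees.

A convenient way to generate the terms is the following. Start from the word
$(n,\bar n)$, and take the labels $2,\ldots,n-1$ in any order. For each label
$l$ in turn, put $l$ at the far left, insert $\bar l$ anywhere between $l$ and
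$\bar n$, and multiply by
\begin{equation}
-2\sin\Big(\pi\,k_{\bar l}\cdot\!\!\sum_{b\ {\rm to\ the\ right\ of}\ \bar l}\!\!k_b\Big)\ ,
\label{Rule}
\end{equation}
where only the labels already present are summed. This agrees with (\ref{Phi})
because $s_{\bar l\bar j}=s_{jl}$. Every word in $W_n$ arises exactly once. The
successive insertions have $2,4,\ldots,2(n-2)$ available slots, so that
\begin{equation}
L_n=|W_n|=2^{n-2}\,[(n-2)!]^2\ .
\end{equation}

All the orderings in (\ref{Main}) belong to the basis $(1,\sigma,\bar n,\bar1)$.
The integrals over these basis orderings are linearly independent as
functionals of the integrand, because $U=1+\ldots$ is invertible. Moreover no
coefficient in (\ref{Main}) vanishes identically, since each $\Phi_l$ contains
$s_{ln}$. So (\ref{Main}) is the only expansion in this basis that is valid for
all integrands, and it has exactly $L_n$ terms.

It is instructive to write out some cases. We abbreviate
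$[x]=-2\sin\pi x$ and $A_w=A(1,w,\bar1)$.

\begin{itemize}

\item $n=2$. There is one term and no sine: $F_2=A(1,2,\bar2,\bar1)$, as in
\cite{gm}. For two R-R bosons, $R=P_1/(1-r_2^2)+P_2$, where $P_1$ and $P_2$ are
the gamma matrix traces of \cite{ghkm}. Then
\begin{equation}
F_2=\frac{\Gamma(1+s_{12})\,\Gamma(1+s_{2\bar2})}{\Gamma(1+s_{12}+s_{2\bar2})}
\left(\frac{P_1+P_2}{s_{12}}+\frac{P_1}{s_{2\bar2}}\right)\ ,
\label{TwoPoint}
\end{equation}
which is the main result of that paper.

\item $n=3$. We find
\begin{equation}
F_3=[s_{23}]\,A_{23\bar2\bar3}+[s_{23}+s_{3\bar2}]\,A_{2\bar23\bar3}\ .
\end{equation}
This has the two-term form discovered in \cite{bhs}.

\item $n=4$. Of the 120 basis amplitudes, 16 appear:
\begin{align}
F_4={}&[s_{34}]\,\Big\{[s_{24}]\,A_{234\bar3\bar2\bar4}
+[s_{23}+s_{24}]\,A_{234\bar2\bar3\bar4}\nonumber\\
&\qquad+[s_{23}+s_{24}+s_{4\bar2}]\,A_{23\bar24\bar3\bar4}
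+[s_{23}+s_{24}+s_{3\bar2}+s_{4\bar2}]\,A_{2\bar234\bar3\bar4}\Big\}\nonumber\\
&+[s_{34}+s_{4\bar3}]\,\Big\{[s_{24}]\,A_{23\bar34\bar2\bar4}
+[s_{24}+s_{4\bar2}]\,A_{23\bar3\bar24\bar4}\nonumber\\
&\qquad+[s_{23}+s_{24}+s_{4\bar2}]\,A_{23\bar2\bar34\bar4}
+[s_{23}+s_{24}+s_{3\bar2}+s_{4\bar2}]\,A_{2\bar23\bar34\bar4}\Big\}\nonumber\\
&+(2\leftrightarrow3,\ \bar2\leftrightarrow\bar3)\ .
\end{align}
We have not compared its expansion with the weights computed in \cite{cs}.

\item Any $n$. The signs and factors in (\ref{Retarded}) can be tested against
classical integrals \cite{fw}. Put $m=n-1$, $R=1$, $r_j=1$ and
$s_{jl}=\gamma$, and omit the factors $C_{jl}$. This integrand is not damped,
but both sides converge for $-1/m<\gamma<0$ and can be evaluated separately.
The left side is Dyson's integral,
$(2\pi)^{m-1}\Gamma(1+m\gamma)/\Gamma(1+\gamma)^m$. On the right the phases are
$\gamma,2\gamma,\ldots,(m-1)\gamma$ for every ordering. In the variables
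$\e^{t_l}$ the remaining integral is Selberg's, and we obtain
\begin{equation}
\prod_{l=1}^{m-1}(-2\sin\pi l\gamma)\,
\frac{\Gamma(-l\gamma)\,\Gamma(1+(l+1)\gamma)}{\Gamma(1+\gamma)}\ .
\end{equation}
Since $-2\sin(\pi l\gamma)\,\Gamma(-l\gamma)=2\pi/\Gamma(1+l\gamma)$, the
product telescopes and the two sides agree.

\end{itemize}

\section{Scattering off orientifold planes}
\label{Cross}

For an orientifold plane the world-sheet is the projective plane, and the image
points are $z_{\bar j}=-1/z_j^*$. There is no flux, so
$s_{j\bar l}=s_{l\bar j}$. The orientifold projection adds to each vertex
operator its image, with the effect that the $z_j$ range over the whole sphere
\cite{garousiO,bs}.

We keep the coordinates $z_j=r_j\e^{x_j}$ and $\zeta_j=r_j\e^{-x_j}$, but now
$z_{\bar j}=-1/\zeta_j$ and $0<r_j<\infty$. The amplitude $F_n^\times$ is given
by (\ref{DiskAmp}) with this range of the radii and with
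\begin{align}
\KN^\times&=\prod_jr_j^{2s_{1j}}(1+r_j^2)^{s_{j\bar j}}
\prod_{j<l}B_{jl}^{\,s_{jl}}\,\tilde B_{jl}^{\,s_{j\bar l}}\ ,\nonumber\\
\tilde B_{jl}&=(1+z_j\zeta_l)(1+z_l\zeta_j)=1+r_j^2r_l^2+2r_jr_l\cosh(x_j-x_l)\ .
\end{align}
The derivation of section~\ref{Disk} needs three changes.

First, as independent exponents we take $s_{1j}$, $s_{j\bar1}$, and the
$s_{jl}$ and $s_{j\bar l}$ with $j<l$. The last two sets are now the pair
exponents. On the closed string contour, $\KN^\times$ is a product of squared
chordal distances on the sphere, raised to precisely these powers. So the
integral converges when their real parts are large. The bound (\ref{Bound})
holds with $r_j^{2\Real s_{1j}-c}$ replaced by $r_j^{-2\Real s_{j\bar1}+c}$
whenever $r_j>1$. We therefore replace $r_j^\epsilon$ in (\ref{Damped}) by
$\min(r_j,1/r_j)^\epsilon$, and obtain damped integrands by taking
$\Real s_{1j}$, $\Real s_{j\bar1}$ and $L$ large. The passage to general
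integrands is unchanged.

Second, $\tilde B_{jl}$ has its cut at $\theta_j-\theta_l=\pi$. We fix radii
with $r_j\neq r_l$ and $r_jr_l\neq1$, and split each angular integral at $0$
and $\pi$. A variable can then freeze at either of these angles. For
$x_l-x_j=-T+\ri\pi+\ri\delta$, the imaginary part of $\tilde B_{jl}$ is
$2r_jr_l\sinh T\sin\delta$, exactly as in (\ref{Phases}). So each of the two
possibilities contributes a factor $-2\sin\pi\Phi_l$. A frozen $j$ at the same
angle as $l$ adds $s_{jl}$ to $\Phi_l$ if $T>|\log(r_j/r_l)|$. A frozen $j$ at
the opposite angle adds $s_{j\bar l}$ if $T>|\log(r_jr_l)|$.

Third, the real configurations have one point of each pair on the positive axis
and one on the negative axis. Let $a_l$ be the label of the positive one, so
that $a_l=l$ if $\theta_l=0$ and $a_l=\bar l$ if $\theta_l=\pi$. Let $\bar a_l$
be its partner, and note that $a_n=n$. The two rules just given then combine
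into one:
\begin{equation}
\Phi_l=\sum_{j:\ l\prec j}s_{a_ja_l}\ ,\qquad
l\prec j\iff|z_{a_l}|<|z_{a_j}|\ \hbox{ and }\ |z_{\bar a_l}|<|z_{\bar a_j}|\ .
\end{equation}
As before, the product of sines vanishes unless $l\prec n$ for all $l\neq n$,
and the condition $t_l<0$ is then automatic.

Let $\sigma$ list $a_2,\ldots,a_{n-1}$ by increasing $|z_{a_l}|$, and let $\rho$
list them by increasing $|z_{\bar a_l}|$. The product of sines is the KLT
momentum kernel \cite{klt,bdsv},
\begin{equation}
{\cal S}[\sigma|\rho]=\prod_{a\in\sigma}\sin\pi\Big(s_{an}
+\sum_{b\ {\rm after}\ a\ {\rm in\ both}\ \sigma\ {\rm and}\ \rho}s_{ab}\Big)\ .
\label{Kernel}
\end{equation}
In every term $n-1$ of the points are negative, so the measure in (\ref{Open})
differs from (\ref{Measure}) by $(-1)^{n-1}$. Combining this with the factor
$(-2)^{n-2}$ from the sines, we obtain
\begin{equation}
\boxed{\ F_n^\times=-2^{n-2}\sum_{a_l\in\{l,\bar l\}}\ \sum_{\sigma,\rho}\
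{\cal S}[\sigma|\rho]\ A(1,\sigma,n,\bar1,\bar n,\bar\rho^{\,T})\ }
\label{MainO}
\end{equation}
where $\bar\rho^{\,T}$ is $\rho$ written backwards, with every label replaced by
its partner. Once again there are $2^{n-2}[(n-2)!]^2$ terms.

For $n=2$ the only term is $-A(1,2,\bar1,\bar2)$. It has closed string poles in
$s_{12}$ and $s_{1\bar2}$ and no open string poles, as in \cite{garousiO}. For
$n=3$,
\begin{equation}
F_3^\times=-2\sin(\pi s_{23})\,A(1,2,3,\bar1,\bar3,\bar2)
-2\sin(\pi s_{3\bar2})\,A(1,\bar2,3,\bar1,\bar3,2)\ ,
\end{equation}
which has the two-term form found in \cite{bs}.

\section{Comparison with black $p$-branes}
\label{Black}

We return to the D-brane and switch off the flux. At low energy each sine in
(\ref{Main}) may be replaced by its argument, and each open string amplitude by
its Yang-Mills limit:
\begin{equation}
F_n^{(0)}=(-2\pi)^{n-2}\sum_{w\in W_n}\ \prod_{l=2}^{n-1}\Phi_l(w)\ A_\YM(1,w,\bar1)\ .
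\label{Low}
\end{equation}
With the usual identification of the low-energy theory, this is the tree
amplitude of supergravity coupled to the Born-Infeld and Wess-Zumino actions,
at first order in the tension. It includes bulk interactions as well as
exchanges of the world-volume fields. For $n$ R-R bosons only the amplitudes of
$2n$ gauginos are needed.

The first correction follows from
$\sin\pi\Phi=\pi\Phi\,(1-\zeta(2)\Phi^2+\ldots)$ and the expansion of $U$:
\begin{equation}
F_n^{(2)}=(-2\pi)^{n-2}\zeta(2)\sum_{w\in W_n}\ \prod_{l=2}^{n-1}\Phi_l(w)\,
\Big[\Big(U_2-\sum_{l=2}^{n-1}\Phi_l(w)^2\Big)A_\YM\Big](1,w,\bar1)\ .
\label{Next}
\end{equation}
This gives, at every multiplicity, the amplitudes to which the four-derivative
couplings of closed strings on the brane must be matched.

Next we extend the lensing test of \cite{ghkm} to $n$ strings, without
expanding in $\alpha'$. Let $q=-\sum_{j=1}^nk_j$ be the total momentum
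transfer. It is transverse to the brane, so $Dq=-q$. The long-range field of the
brane shows up as a pole in $s_{\{1,\ldots,n\}}=q^2/2$. By (\ref{sI}), no other
channel is proportional to this one.

An ordering $(1,w,\bar1)$ has this pole only if all the unbarred labels precede
all the barred ones. The relevant words are therefore
$w=(\sigma,n,\bar\rho,\bar n)$, where $\sigma$ and $\rho$ are permutations of
$2,\ldots,n-1$, and all of these belong to $W_n$. For such words the second
term in (\ref{Phi}) is absent, and the product of sines is again the kernel
(\ref{Kernel}).

At the pole, the open string amplitude factorizes into an amplitude with
momenta $k_1,\ldots,k_n,q$ and one with momenta $Dk_1,\ldots,Dk_n,Dq$. We undo
the reflection $D$ in the second factor, which turns it into an amplitude
$\tilde A$ of the original right-moving states. Up to an overall constant,
\begin{equation}
F_n\ \to\ \frac1{q^2}\sum_h\sum_{\sigma,\rho}
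A(1,\sigma,n,q^h)\ {\cal S}[\sigma|\rho]\ \tilde A(q^{Dh},\rho,n,1)\ .
\label{Residue}
\end{equation}
Here $h$ runs over the gluon and gaugino states, and $Dh$ denotes the
reflection of the state conjugate to $h$.

The sum over $\sigma$ and $\rho$ is the KLT formula, in the form given in
\cite{bdsv}, for a sphere amplitude with $n+1$ closed strings. The extra closed
string is identified by the sum over $h$. The gluons give the NS-NS
polarization $D_{\mu\nu}$, up to terms proportional to $q$ that drop out by
gauge invariance. The gauginos give the R-R bispinor $\qslash M$, which is the
field strength $q\wedge\rd x^0\wedge\cdots\wedge\rd x^p$.

For $p\leq6$ the extremal $p$-brane has the string frame metric and R-R
potential \cite{hs}
\begin{equation}
\rd s^2=H^{-1/2}\rd x_\parallel^2+H^{1/2}\rd y^2\ ,\qquad
C_{0\ldots p}\propto H^{-1}-1\ ,\qquad H-1\propto y^{p-7}\ .
\end{equation}
To first order, $\delta G_{\mu\nu}=-\frac12(H-1)D_{\mu\nu}$, and the Fourier
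transform of $H-1$ is proportional to $1/q^2$. These are exactly the structures
found above. That the state $(D,\qslash M)$ also reproduces the dilaton and the
relative normalization of the R-R field was shown in \cite{gm,divecchia}. Thus
(\ref{Residue}) is the amplitude for $n$ strings to scatter in the linearized
field of the black $p$-brane. For two R-R bosons it is the pole
$(P_1+P_2)/s_{12}$ of (\ref{TwoPoint}), which was matched to supergravity in
\cite{ghkm}.

This agreement is required by closed string factorization, so it also tests
(\ref{Main}). It confirms the coefficients of $[(n-2)!]^2$ of the terms, for
every $n$.

\section{Discussion}
\label{Discuss}

Equation (\ref{Main}) has a simple world-sheet interpretation. After the
rotation, each closed string is an event on a Lorentzian half-plane, and
$\log z_j$ and $\log z_{\bar j}$ are its light-cone coordinates. The relation
$l\prec j$ says that $j$ lies in the future of $l$. A light ray that travels
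directly between the two events contributes $s_{jl}$ to the phase, and one that
is first reflected by the boundary contributes $s_{j\bar l}$. Orderings in which
the reflected rays play no role make up the KLT formula, and describe the field
around the brane. The remaining orderings have no counterpart on the sphere.
This picture explains why the three-point calculations of \cite{bhs,bs} ended
with so few terms.

Our results have two limitations. They hold only at leading order in the string
coupling, so they probe the black $p$-brane only to first order in its charge.
They also need separate treatment when the kinematics lies on a pole. This
happens without flux for $p=-1$ and $p=9$, where $s_{j\bar j}=0$. The divergence
found in \cite{ghkm} for R-R scalars in the D-instanton background is the
simplest example.

The contour argument used only a rotation symmetry of the world-sheet. The
annulus has the same symmetry, and it would be interesting to learn whether a
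similar formula describes scattering at second order in the charge. A more
immediate application is to the D-brane effective action, where (\ref{Main})
and (\ref{Next}) make the amplitudes with five or more closed strings
available.

\begin{thebibliography}{99}

\bibitem{polchinski} J.~Polchinski, Phys. Rev. Lett. 75 (1995) 4724,
hep-th/9510017.

\bibitem{hs} G.~T.~Horowitz and A.~Strominger, Nucl. Phys. B360 (1991) 197.

\bibitem{kt} I.~R.~Klebanov and L.~Thorlacius, ``The size of $p$-branes,''
hep-th/9510200.

\bibitem{ghkm} S.~S.~Gubser, A.~Hashimoto, I.~R.~Klebanov and J.~M.~Maldacena,
``Gravitational lensing by $p$-branes,'' hep-th/9601057.

\bibitem{gm} M.~R.~Garousi and R.~C.~Myers, ``Superstring scattering from
D-branes,'' hep-th/9603194.

\bibitem{hk} A.~Hashimoto and I.~R.~Klebanov, ``Scattering of strings from
D-branes,'' hep-th/9611214.

\bibitem{cdm} Y.-X.~Chen, Y.-J.~Du and Q.~Ma, ``Relations between closed string
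amplitudes at higher-order tree level and open string amplitudes,''
arXiv:0901.1163.

\bibitem{stieberger} S.~Stieberger, ``Open \& closed vs. pure open string disk
amplitudes,'' arXiv:0907.2211.

\bibitem{klt} H.~Kawai, D.~C.~Lewellen and S.-H.~H.~Tye, Nucl. Phys. B269
(1986) 1.

\bibitem{bdv} N.~E.~J.~Bjerrum-Bohr, P.~H.~Damgaard and P.~Vanhove, ``Minimal
basis for gauge theory amplitudes,'' arXiv:0907.1425.

\bibitem{st} S.~Stieberger and T.~R.~Taylor, ``Disk scattering of open and
closed strings (I),'' arXiv:1510.01774.

\bibitem{bhs} A.~Bischof, M.~Haack and S.~Stieberger, ``Scattering three closed
strings off a D$p$-brane in pure spinor formalism,'' arXiv:2308.04175.

\bibitem{bs} A.~Bischof and S.~Stieberger, ``Superstring scattering on the real
projective plane,'' arXiv:2502.13269.

\bibitem{cs} F.~Compagnin and A.~Schachner, ``Complete D3-brane actions at order
$(\alpha')^2$,'' arXiv:2612.31208.

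\bibitem{evans} T.~S.~Evans, Nucl. Phys. B374 (1992) 340.

\bibitem{bn} R.~Baier and A.~Ni\'egawa, ``Analytic continuation of thermal
$N$-point functions from imaginary- to real-energies,'' hep-ph/9307362.

\bibitem{mizera} S.~Mizera, ``Combinatorics and topology of Kawai-Lewellen-Tye
relations,'' arXiv:1706.08527.

\bibitem{bd} F.~Brown and C.~Dupont, ``Single-valued integration and superstring
amplitudes in genus zero,'' arXiv:1910.01107.

\bibitem{velni} K.~Babaei Velni, ``Twisted cohomology of D-brane disk
integrals,'' arXiv:2609.36274.

\bibitem{garousiflux} M.~R.~Garousi, ``Superstring scattering from D-branes
bound states,'' hep-th/9805078.

\bibitem{mss} C.~R.~Mafra, O.~Schlotterer and S.~Stieberger, ``Complete
$N$-point superstring disk amplitude I, II,'' arXiv:1106.2645, arXiv:1106.2646.

\bibitem{ss} O.~Schlotterer and S.~Stieberger, ``Motivic multiple zeta values
and superstring amplitudes,'' arXiv:1205.1516.

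\bibitem{esv} H.~Esnault, V.~Schechtman and E.~Viehweg, Invent. Math. 109 (1992)
557; V.~Schechtman, H.~Terao and A.~Varchenko, J. Pure Appl. Algebra 100 (1995)
93.

\bibitem{fw} P.~J.~Forrester and S.~O.~Warnaar, ``The importance of the Selberg
integral,'' arXiv:0710.3981.

\bibitem{garousiO} M.~R.~Garousi, ``Superstring scattering from O-planes,''
hep-th/0611173.

\bibitem{bdsv} N.~E.~J.~Bjerrum-Bohr, P.~H.~Damgaard, T.~S{\o}ndergaard and
P.~Vanhove, ``The momentum kernel of gauge and gravity theories,''
arXiv:1010.3933.

\bibitem{divecchia} P.~Di~Vecchia, M.~Frau, I.~Pesando, S.~Sciuto, A.~Lerda and
R.~Russo, ``Classical $p$-branes from boundary state,'' hep-th/9707068.

\end{thebibliography}

\end{document}
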